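\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Broken topological supersymmetry without the butterfly effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetric theory of stochastic dynamics identifies chaos with the spontaneous breakdown of topological supersymmetry (TS), interprets the resulting order as the butterfly effect, and predicts a phase in which noise-induced instantons break TS. We prove that this phase exists and determine its ground state eigenvalue. For a Morse--Smale gradient drift on a closed oriented $D$-manifold, some elliptic noise breaks TS at arbitrarily low intensity if and only if the Morse differential is nonzero in one of the degrees $1,\dots,D-2$. The noise can be chosen so that the transition probabilities are exactly those of the Langevin equation. The proof gives the low-energy effective theory, in which antiinstantons obey an Eyring--Kramers law with weights of either sign. The mechanism also works with additive noise on the flat three-torus. In all these models the drift is structurally stable and every Lyapunov exponent is negative. Thus the instantonic phase need not collapse onto the border of deterministic chaos, and broken TS does not imply the butterfly effect.
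\end{abstract}
\end{frontmatter}

\section{Introduction}

Stretch a rubber band, give it half a twist and fold it onto itself. The two strands run the same way, and the band has doubled. Without the twist they run in opposite directions and cancel as oriented curves. Vainshtein and Zeldovich used this picture to explain how a flow amplifies magnetic flux \cite{VZ}. We study flows that do nothing of the kind by themselves, so that any amplification must come from rare excursions of a weak noise.

The natural language is the supersymmetric theory of stochastic dynamics (STS). A stochastic differential equation (SDE) acts on differential forms, and the noise-averaged action commutes with the exterior derivative. This topological supersymmetry (TS) is spontaneously broken when the averaged action has an exponentially growing mode. Ovchinnikov \cite{Ov} argues that this breakdown is the essence of chaos and that its order parameter embodies the butterfly effect (BE). He also describes a noise-induced phase, the $N$-phase, where the drift is not chaotic and instantons break TS. This phase is expected to shrink onto the border of deterministic chaos as the noise vanishes. The picture is maintained in the recent accounts \cite{Ov2,OD}. For the $N$-phase it rests on qualitative arguments and numerics, and we know of no model where instantons have been proved to break TS.

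Two bodies of rigorous work come close. The first is dynamo theory, whose induction operator is a stochastic evolution operator \cite{OE}. Instability is known for smooth steady flows with a stretch--fold--shear mechanism \cite{CSV}, and for flows of Ponomarenko type \cite{NV,Ni}. The latter already break TS without chaos, but they do so through helical shear, not instantons. The second is the theory of exponentially small eigenvalues. For the Witten Laplacian \cite{Wi,HS} these are known in every degree \cite{LNV,DR}, and self-adjointness makes them nonnegative. For irreversible diffusions they are known in degree zero \cite{LM,BLM}, where they can be complex \cite{BM} but the maximum principle keeps them in the right half-plane. A Markov model for the jumps of higher-dimensional cycles on the Morse complex is studied in \cite{CCK}.

We show that in the intermediate degrees these eigenvalues can be negative. In the basic case, one pair of critical points $a,b$ of the potential $U$ controls the ground state, whose eigenvalue at noise intensity $\Theta\to0$ is
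\begin{equation}\label{intro}
\frac{\kappa_b}{2\pi\kappa_a}\Big(\sum_\gamma n_\gamma\Big)\Big(\sum_\gamma n_\gamma w_\gamma\Big)\,e^{-(U(b)-U(a))/\Theta}\,\big(1+O(\Theta)\big).
\end{equation}
The sums run over the instantons from $b$ to $a$, the $n_\gamma=\pm1$ are their signs, and $\kappa_a,\kappa_b>0$ are Hessian factors. The weight $w_\gamma$ records what the noise does while it climbs $\gamma$. For the Witten Laplacian all $w_\gamma=1$, the two sums form a square, and one recovers the expression of \cite{LNV}. In general their product can be negative.

Theorem~\ref{T1} gives the effective theory behind (\ref{intro}). Theorem~\ref{T2} decides which Morse--Smale gradient drifts admit TS breaking at arbitrarily weak noise. Theorem~\ref{T3} treats additive noise, and Proposition~\ref{P} shows that the BE is absent in all these cases.

Our analysis adapts the Agmon estimates and WKB method of Helffer and Sj\"ostrand \cite{HS} to non-self-adjoint operators. As in \cite{La,DR}, integration over unstable manifolds makes the low-energy differential exactly integral. The geometry of the noise is that of Elworthy, Le Jan and Li \cite{ELL}. The new ingredients are the signed antiinstanton amplitude and the instabilities it produces.

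\section{Key Elements of the Instanton Calculus}

\subsection{Stochastic Evolution Operator and Geometry of Noise}\label{sec:seo}

Let $X$ be a closed connected oriented manifold of dimension $D$. All data are smooth, and repeated indices are summed. Consider the Stratonovich SDE
\begin{equation}\label{sde}
\dot x=f(x)+\sqrt{2\Theta}\,e_\alpha(x)\xi^\alpha ,
\end{equation}
with independent white noises $\xi^\alpha$. The noise is \emph{elliptic}: the finitely many fields $e_\alpha$ span each tangent space. They do not depend on $\Theta$. The stochastic evolution operator is $H=\cL_f-\Theta\cL_{e_\alpha}\cL_{e_\alpha}$, where $\cL$ is the Lie derivative. Put
\[
\Gamma(\Theta)=-\min\re\spec H\ \ge0 .
\]
TS is \emph{broken} when $\Gamma>0$. We work with the transpose of $H$ under the wedge pairing,
\[
P=-\cL_f-\Theta\cL_{e_\alpha}\cL_{e_\alpha},
\]
whose spectrum in degree $k$ is that of $H$ in degree $D-k$. On functions, both $-P$ and $-H$ generate diffusions. Hence the spectrum of $P$ in degrees $0$ and $D$ lies in $\re z\ge0$.

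The noise defines a metric $g^{jl}=e_\alpha^je_\alpha^l$, with Levi-Civita connection $\nabla$ and codifferential $\delta$. It also defines a tensor
\[
\tau_i^{jl}=e_\alpha^j\nabla_ie_\alpha^l=-\tau_i^{lj}.
\]
This is the difference between $\nabla$ and the metric connection induced by the embedding $v\mapsto(\langle e_\alpha,v\rangle)_\alpha$ of $TX$ into a trivial bundle. Every metric connection is induced by such an embedding \cite{NR}, \cite[Ch.~1]{ELL}. Therefore \emph{every pair $(g,\tau)$ comes from some elliptic noise}.

Write $\chi^i=dx^i\wedge$, let $\iota$ denote contraction, and let brackets be graded commutators. From $\cL_e=[d,\iota_e]=\nabla_e+(\nabla_ie^l)\chi^i\iota_l$ we obtain
\begin{equation}\label{dbar}
P=[d,\bar d],\qquad \bar d=-\iota_f+\Theta\big(\delta+T-\tau_j^{jl}\iota_l\big),\qquad T=\tau_i^{jl}\chi^i\iota_j\iota_l .
\end{equation}
If $\tau_j^{jl}=0$, the diffusion (\ref{sde}) has generator $f\cdot\nabla+\Theta\nabla^2$, so its transition probabilities do not depend on $\tau$. If $\tau=0$, as for additive noise on a flat torus, then $H=\cL_f+\Theta\Delta$ with $\Delta=[d,\delta]$.

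\subsection{Instantons and Antiinstantons}\label{sec:inst}

From now on $f$ is a \emph{Morse--Smale gradient}. That is, $f$ is minus the gradient of a Morse function $V$ in some metric $g_0$, and its stable and unstable manifolds meet transversally. At a critical point $c$, let $\lambda_j(c)$ be the eigenvalues of $-\nabla f$. Set
\[
\mu=\min_{c,j}|\lambda_j(c)|,\qquad {\det}_\pm c=\prod_{\pm\lambda_j(c)>0}|\lambda_j(c)|,\qquad \kappa_c=\sqrt{{\det}_-c\,/\,{\det}_+c}.
\]
There are $m_k$ critical points of index $\ind c=\dim W^u(c)=k$. The index strictly decreases along flow lines.

For $\ind b=\ind a+1$, an \emph{instanton} is one of the finitely many flow lines $\gamma$ from $b$ to $a$. Orient each $W^u(c)$, which coorients $W^s(c)$. Put $n_\gamma=+1$ if $\dot\gamma$, followed by the coorientation of $W^s(a)$, orients $W^u(b)$, and $n_\gamma=-1$ otherwise. The Morse differential $\partial:\mathbb C^{m_k}\to\mathbb C^{m_{k+1}}$ has entries $n(b,a)=\sum_\gamma n_\gamma$. Its rank $r_k$ is determined by the Betti numbers through
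\begin{equation}\label{ranks}
m_k=\dim H^k(X;\mathbb R)+r_k+r_{k-1},\qquad r_{-1}=0 .
\end{equation}
We use the following theorem \cite{La,HL,Mi}, where \cite{Mi} covers general metrics. Each $W^u(c)$ has finite volume, and
\begin{equation}\label{stokes}
(I\omega)_c=\int_{W^u(c)}\omega\qquad\text{satisfies}\qquad Id=\partial I .
\end{equation}

We compute the spectrum for \emph{admissible} models, defined by three conditions.
\begin{itemize}
\item[(A1)] $f=-\beta\nabla U$, where the gradient is taken in the noise metric and the mobility $\beta(x)$ is at least $1$.
\item[(A2)] $\tau_j^{jl}=0$ everywhere, and $\tau=0$, $\beta=1$ near the critical points.
\item[(A3)] Each instanton is either \emph{open}, with $\beta=1$ in a neighbourhood of it, or \emph{blocked}, with $\beta>1$ at one of its points.
\end{itemize}

An antiinstanton is an instanton traversed backwards. We now define its weight. A blocked instanton has $w_\gamma=0$. Along an open one, identify vectors with covectors and consider
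\begin{equation}\label{transport}
\nabla_ty=-(\Hess U)y+By,\qquad (By)_i=2(\nabla_jU)\tau_i^{jl}y_l .
\end{equation}
Since $B\dot\gamma=0$, the velocity $\dot\gamma$ is a solution. Solving (\ref{transport}) from a very early to a very late time therefore gives a linear map
\[
TW^u(b)/\mathbb R\dot\gamma\longrightarrow TX/TW^s(a)
\]
between spaces of dimension $k=\ind a$. For $B=0$ this map is invertible, by transversality. Define $w_\gamma$ as its determinant divided by its determinant for $B=0$. By (A2), the choice of the two times does not matter. The weighted count of antiinstantons is
\[
\bar n(a,b)=\sum_\gamma n_\gamma w_\gamma .
\]

\begin{lemma}\label{L1}
Let $\beta\equiv1$. A tensor $\tau$ satisfying (A2) can give arbitrary real weights to all instantons with $1\le\ind a\le D-2$.
\end{lemma}

\begin{proof}
Treat each instanton in a small ball that meets no other instanton and no critical point. Let $B$ be any traceless endomorphism of $(\nabla U)^\perp$ supported in this ball, extended by zero on $\nabla U$. The tensor
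\[
\tau_i^{jl}=\frac{\nabla^jU\,B_i^l-\nabla^lU\,B_i^j}{2|\nabla U|^2}
\]
has $\tau_j^{jl}=0$ and produces this $B$ in (\ref{transport}).

On $TX/\mathbb R\dot\gamma$, write the solution operator as $R_0Y$, where $R_0$ corresponds to $B=0$. Then $\dot Y=R_0^{-1}BR_0Y$, so the final value of $Y$ can be any element of the connected group $SL(D-1,\mathbb R)$. The tangent spaces of $W^u(b)$ and $W^s(a)$ split the quotient into summands of dimensions $k\ge1$ and $D-1-k\ge1$. The weight is the determinant of the first diagonal block of $Y$. Choose one basis vector in each summand. Let $Y$ act on these two by $\left(\begin{smallmatrix}w&-1\\1&0\end{smallmatrix}\right)$ and fix the other basis vectors. Then $w_\gamma=w$.
\end{proof}

\subsection{Low-Lying Spectrum}

The next lemma holds for every elliptic noise. Let $|x|$ be the distance to the critical set. Choose a function $\Psi$ such that
\begin{equation}\label{sub}
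-d\Psi(f)-|d\Psi|_g^2\ge C^{-1}|x|^2 .
\end{equation}
A small multiple of $V$ always works, and $\Psi=U/2$ works for admissible models. Put $P_\Psi=e^{-\Psi/\Theta}Pe^{\Psi/\Theta}$.

\begin{lemma}\label{L2}
For small $\Theta$, the operator $P$ has exactly $m_k$ eigenvalues with $\re z\le\mu/2$ in degree $k$, counted with multiplicity. They tend to zero. The $L^2$ norm of $(P_\Psi-z)^{-1}$ is bounded on $|z|=\mu/2$, uniformly in $\Theta$.
\end{lemma}

\begin{proof}
Let $\mathcal E(u)=\Theta\|\nabla u\|^2+\Theta^{-1}\||x|u\|^2$. Integration by parts and (\ref{sub}) give
\[
\re\langle P_\Psi u,u\rangle\ge C^{-1}\mathcal E(u)-C\|u\|^2,\qquad
|\operatorname{Im}\langle P_\Psi u,u\rangle|\le C\big(\mathcal E(u)+\|u\|^2\big).
\]
So the spectrum in $\re z\le\mu/2$ stays in a fixed bounded set.

Suppose that $\Theta_n\to0$, $z_n\to z$, $\|u_n\|=1$ and $(P_\Psi-z_n)u_n\to0$. Then $\mathcal E(u_n)$ is bounded. After the dilations $x=\sqrt\Theta\,y$ about the critical points, a subsequence converges in $L^2$, with a nonzero limit at some point $c$. In coordinates that diagonalize $\nabla f(c)$, this limit is an eigenfunction, with eigenvalue $z$, of
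\[
e^{-\Psi_2}\Big(\sum_j\lambda_jy_j\partial_j-g^{jl}(c)\partial_j\partial_l\Big)e^{\Psi_2}+\sum_j\lambda_j\chi^j\iota_j .
\]
Here $\Psi_2$ is the quadratic part of $\Psi$. The scalar part has Weyl symbol $q-\frac12\sum\lambda_j$, where $q$ is a quadratic form with positive definite real part.

A complex symplectic change of variables turns $q$ into $i\sum\lambda_jy_j\eta_j+|\eta|^2$. The Hamiltonian vector field of this form is block triangular, with eigenvalues $\pm i\lambda_j$. By Sj\"ostrand's theorem on elliptic quadratic operators \cite[Thm.~3.5]{Sj}, the quantization of $q$ has spectrum $\{\sum(l_j+\frac12)|\lambda_j|:l_j=0,1,\dots\}$. Thus, for some set of indices $J$,
\[
z=\sum_jl_j|\lambda_j|+\sum_{\lambda_j<0}|\lambda_j|+\sum_{j\in J}\lambda_j\ \in\{0\}\cup[\mu,\infty).
\]
Since $P_\Psi-z$ is Fredholm of index zero, the resolvent is uniformly bounded on compact sets that avoid $\{0\}\cup[\mu,\infty)$.

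With $\Psi$ a small multiple of $V$, the argument is uniform along the linear interpolation from $-\cL_{e_\alpha}\cL_{e_\alpha}$ to the Hodge Laplacian of $g_0$. The number of eigenvalues in $|z|<\mu/2$ is therefore constant along it. The endpoint is conjugate to a multiple of the Witten Laplacian, for which this number is $m_k$ \cite{HS}.
\end{proof}

Let $E^k$ be the corresponding \emph{low-lying} spectral subspace of $P$.

\subsection{Localization of Wavefunctions}

For the rest of Section~2 the model is admissible. Put $h=2\Theta$ and
\[
d_h=hd+dU\wedge,\qquad \bar d_h=d_h^*+2(\beta-1)\iota_{\nabla U}+hT,\qquad Q=[d_h,\bar d_h].
\]
Conjugation $A\mapsto e^{-U/h}Ae^{U/h}$ sends $d,\bar d,P$ to $d_h/h,\ \bar d_h/2,\ Q/2h$. By Lemma~\ref{L2},
\begin{equation}\label{res}
\|(Q-z)^{-1}\|\le C/h\qquad\text{for }|z|=\mu h .
\end{equation}
Let $\Pi$ be the spectral projector of $Q$ for this circle. It commutes with $d_h$.

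Let $\rho(x,y)$ be the infimum of $\int\ell$ over paths from $x$ to $y$, where
\[
\ell(v)=\beta|\nabla U||v|-(\beta-1)\,dU(v)\ \ge\ |\nabla U||v| .
\]
This is an asymmetric version of the Agmon distance, and $\rho(x,y)\ge|U(x)-U(y)|$. Minimizing paths exist by the Arzel\`a--Ascoli theorem. Inspecting the equality cases in $\ell\ge\pm dU$ gives two facts.
\begin{itemize}
\item $\rho(x,c)=U(c)-U(x)$ for $x\in W^u(c)$.
\item $\rho(x,y)=U(x)-U(y)$ if and only if a possibly broken flow line, on which $\beta=1$, leads from $x$ to $y$.
\end{itemize}
In particular, if $\ind b=\ind a+1$, then
\begin{equation}\label{strict}
\rho(b,x)+\rho(x,a)>U(b)-U(a)
\end{equation}
unless $x$ lies in the closure of an open instanton from $b$ to $a$. So (\ref{strict}) holds at every critical point other than $a$ and $b$.

For an $h$-dependent form, write $u\prec\Phi$ if each derivative of $u$ is $O(h^{-N}e^{-\Phi/h})$ for some $N$. Write $u\prec_0\Phi$ if each derivative is $O(h^\infty e^{-\Phi/h})$.

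\begin{lemma}\label{L3}
Suppose that $\Phi(y)-\Phi(x)\le\rho(x,y)$ for all $x,y$. Then $\Pi$ and $(Q-z)^{-1}$, $|z|=\mu h$, preserve the relations $u\prec\Phi$ and $u\prec_0\Phi$. Their adjoints do the same for $-\Phi$.
\end{lemma}

\begin{proof}
\emph{A modified weight.} Fix a large $M$. In $\ell$, replace $\beta|\nabla U|$ by $(\beta^2|\nabla U|^2-Mh)_+^{1/2}$, and call the resulting distance $\tilde\rho$. We claim that
\begin{equation}\label{log}
0\le\rho-\tilde\rho\le C_Mh\log(1/h).
\end{equation}
Take a path that minimizes $\tilde\rho$ up to an error $h$. Between its first and last visits to a small ball of radius $2R\ge C_M\sqrt h$ about a critical point, its cost is $O(R^2)$. Its Riemannian length in the shell $R\le|x|\le2R$ is therefore $O(R)$. The two integrands differ there by $O(Mh/R)$, so each of the $O(\log(1/h))$ dyadic shells contributes $O(Mh)$. The path has bounded length away from the critical points, and that part also contributes $O(Mh)$. The innermost balls can be crossed at $\rho$-cost $O_M(h)$. This proves (\ref{log}).

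Set $\tilde\Phi(y)=\inf_x[\Phi(x)+\tilde\rho(x,y)]$. By (\ref{log}), $e^{(\Phi-\tilde\Phi)/h}$ lies between $1$ and a power of $1/h$. The Lipschitz function $\tilde\Phi$ is constant on each component of $\{|\nabla U|^2\le Mh\}$. Almost everywhere,
\[
\mathcal V:=\beta^2|\nabla U|^2-|\nabla\tilde\Phi+(\beta-1)\nabla U|^2\ge\min(|\nabla U|^2,Mh).
\]

\emph{The weighted estimate.} We have
\[
Q=h^2\nabla^*\nabla+|\nabla U|^2+2(\beta-1)\big(h\nabla_{\nabla U}+|\nabla U|^2\big)+h\,Q_1,
\]
where $Q_1$ is of first order in $h\nabla$ with bounded coefficients. Put $v=e^{\tilde\Phi/h}u$, $F=e^{\tilde\Phi/h}(Q-z)u$ and $\Lambda=\|v\|+\|F\|/h$. Taking the real part of $\langle F,v\rangle$ gives
\begin{equation}\label{energy}
\tfrac12\|h\nabla v\|^2+\int\mathcal V|v|^2\le Ch\Lambda^2,
\end{equation}
with $C$ independent of $M$.

Let $\theta=\theta_0(|\nabla U|^2/Mh)$, where the cutoff $\theta_0$ equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$. By (\ref{energy}), $\|(1-\theta)v\|\le CM^{-1/2}\Lambda$. The weight is locally constant on $\supp\theta$, so $(Q-z)\theta v=\theta F+[Q,\theta]v$. Moreover,
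\[
\|[Q,\theta]v\|\le C(h/M)^{1/2}\|h\nabla v\|+C(h/M)\|v\|\le ChM^{-1/2}\Lambda .
\]
Now (\ref{res}) gives $\|\theta v\|\le C\|F\|/h+CM^{-1/2}\Lambda$. For large $M$ we conclude that $\|v\|\le C\|F\|/h$. Hence
\[
\|e^{\Phi/h}(Q-z)^{-1}e^{-\Phi/h}\|\le h^{-N}.
\]
The bound for the adjoint follows by duality. Interior elliptic estimates on balls of radius $h$, where $\Phi$ varies by $O(h)$, give the pointwise statements. Integrating over $z$ gives those for $\Pi$.
\end{proof}

\subsection{Local Supersymmetric States}\label{sec:wkb}

Near a critical point $c$ of index $k$, both $Q$ and $Q^*$ equal the Witten Laplacian $\Delta_h=[d_h,d_h^*]$. We recall its WKB solution \cite{HS}. The function $\varphi=\rho(c,\cdot)=\rho(\cdot,c)$ is smooth near $c$, with $|\nabla\varphi|=|\nabla U|$ and $\Hess\varphi(c)=|\Hess U(c)|$. There is a real $k$-form
\[
u_c=e^{-\varphi/h}(\alpha_0+h\alpha_1+\dots),\qquad \Delta_hu_c=0,
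\]
such that $\alpha_0(c)$ is the unit volume covector of $T_cW^u(c)$. Identities between WKB forms are meant order by order in $h$. After Borel summation they hold up to terms $\prec_0\varphi$.

Put $s_\pm=U\pm\varphi$. Wherever $\beta=1$ and $|\nabla\varphi|=|\nabla U|$, we have
\begin{gather}
e^{\varphi/h}d_he^{-\varphi/h}=hd+ds_-\wedge,\qquad e^{\varphi/h}\bar d_he^{-\varphi/h}=h\delta+\iota_{\nabla s_+}+hT,\label{conj}\\
e^{\varphi/h}Qe^{-\varphi/h}=h\cT+h^2(\Delta+[d,T]),\qquad \cT=\cL_{\nabla s_+}+\cL_{\nabla s_-}^*+[ds_-\wedge,T].\label{tr}
\end{gather}
The operator $\cT$ is $2\nabla_{\nabla\varphi}$ plus a matrix. At $c$ this matrix has eigenvalues $2\sum_{\lambda_j<0}|\lambda_j|+2\sum_{j\in J}\lambda_j$, which are positive in degrees $|J|\ne k$. In those degrees a nonzero solution of $\cT\alpha=0$ would blow up along the characteristics that approach $c$. Applying this to the first nonzero coefficients of $d_hu_c$ and $d_h^*u_c$ shows that
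\begin{equation}\label{closed}
d_hu_c=0,\qquad d_h^*u_c=0\qquad\text{near }c .
\end{equation}

The nonnegative functions $U(c)-s_-$ and $s_+-U(c)$ vanish on the local manifolds $W^s(c)$ and $W^u(c)$ respectively, with nondegenerate normal Hessians. The leading terms of (\ref{closed}) are $ds_-\wedge\alpha_0=0$ and $\iota_{\nabla s_+}\alpha_0=0$. Differentiating them shows that $\alpha_0$ is a conormal volume form on $W^s(c)$ and a tangent volume form on $W^u(c)$.

The forms $e^{(U-U(c))/h}u_c$ and $*\,e^{(U(c)-U)/h}u_c$ are closed, and they concentrate on $W^s(c)$ and $W^u(c)$ respectively. By Stokes' theorem, their integrals over small transversal discs can be evaluated at $c$. With the natural orientations, and up to factors $1+O(h)$, these integrals are
\begin{equation}\label{pq}
p_c=\frac{(\pi h)^{k/2}}{\sqrt{\det_-c}},\qquad q_c=\frac{(\pi h)^{(D-k)/2}}{\sqrt{\det_+c}} .
\end{equation}
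Similarly, $\int|u_c|^2=p_cq_c(1+O(h))$.

\paragraph{Continuation along an open instanton}
Let $\gamma$ be an open instanton starting at $b$. The function $s_+$ solves the Hamilton--Jacobi equation for $\frac12|\eta|^2-\langle\nabla U,\eta\rangle$. The curve $\gamma$ is a characteristic with $\eta=0$. The linearized equations along it are
\[
\nabla_ty=\eta-(\Hess U)y,\qquad \nabla_t\eta=(\Hess U)\eta,\qquad\text{so that}\qquad \tfrac{d}{dt}\langle y,\eta\rangle=|\eta|^2 .
\]
Near $b$ we have $\eta=(\Hess s_+)y$ with $\Hess s_+\ge0$. If $\langle y,\eta\rangle=0$ at a later time, then $\eta\equiv0$, and $y$ is a solution of the linearized flow tangent to $W^u(b)$. In particular a nonzero solution never has $y=0$, so there are no caustics.

Thus $\varphi$ extends smoothly to a thin tube around any compact initial segment of $\gamma$. Along $\gamma$, the form $\Hess s_+$ is nonnegative with kernel $TW^u(b)$. Since $\varphi$ is the length of a characteristic from $b$, we also have $\varphi\ge\rho(b,\cdot)$.

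The transport equations from (\ref{tr}) extend $u_b$ to the tube with $Qu_b=0$. Uniqueness for these equations extends $d_hu_b=0$. Let $u_b^0$ be the extension obtained with $T=0$. It has the same phase and satisfies $d_h^*u_b^0=0$, so its transversal integral is still $q_b$.

On $\gamma$ we have $\nabla s_+=0$, $\nabla s_-=2\nabla U$, and
\[
[dU\wedge,T]=-2(\nabla_jU)\tau_i^{jl}\chi^i\iota_l=-B_i^l\chi^i\iota_l .
\]
Hence the equation $\cT\alpha_0=0$ reads
\begin{equation}\label{amp}
\nabla_t\alpha_0=(B-\Hess U)_i^l\,\chi^i\iota_l\,\alpha_0+\tfrac12(\operatorname{div}\nabla s_-)\,\alpha_0 .
\end{equation}
This is the exterior power of (\ref{transport}), up to a scalar term that does not depend on $T$.

\paragraph{Exact states}
Choose a small $\varepsilon>0$. Let $\mathcal C_b$ consist of $b$ and the open instantons issuing from it, each stopped at height $\varepsilon/2$ above its endpoint. Define the ket and the bra
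\[
\psi_c=\Pi(\theta_cu_c),\qquad \bar\psi_c=\Pi^*(\bar\theta_cu_c).
\]
The cutoff $\theta_c$ equals $1$ near $\mathcal C_c$ and is supported where $u_c$ has been constructed. The cutoff $\bar\theta_c$ equals $1$ near $c$ and is supported where $Q^*=\Delta_h$.

\begin{lemma}\label{L4}
On $X$ we have $\psi_c\prec\rho(c,\cdot)$ and $\bar\psi_c\prec\rho(\cdot,c)$. Moreover, $\psi_c-u_c\prec_0\rho(c,\cdot)$ near $\mathcal C_c$, and $\bar\psi_c-u_c\prec_0\rho(\cdot,c)$ near $c$.
\end{lemma}

\begin{proof}
The global bounds follow from Lemma~\ref{L3}. For the local ones, write
\[
\psi_c-\theta_cu_c=\frac1{2\pi i}\oint(z-Q)^{-1}\big(\theta_cQu_c+[Q,\theta_c]u_c\big)\frac{dz}z .
\]
The first source is $\prec_0\rho(c,\cdot)$. The second is $\prec\Phi$, where
\[
\Phi(x)=\min_{y\in\supp d\theta_c}\,[\rho(c,y)+\rho(y,x)].
\]
For $x\in\mathcal C_c$, the only minimizing path from $c$ to $x$ lies in $\mathcal C_c$ and so misses $\supp d\theta_c$. Thus $\Phi-\rho(c,\cdot)$ has a positive lower bound near $\mathcal C_c$. Apply Lemma~\ref{L3} to each source. The proof for $\bar\psi_c$ is the same.
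\end{proof}

Call a matrix indexed by critical points \emph{localized} if its $(c,c')$ entry is $O(h^{-N}e^{-\rho(c',c)/h})$. By the triangle inequality, products of localized matrices are localized. Lemma~\ref{L4}, and the finite volume of $W^u(c)$, show that the following matrices are localized:
\[
\mathsf G_{cc'}=\langle\bar\psi_c,\psi_{c'}\rangle,\qquad
\mathsf I_{cc'}=\int_{W^u(c)}e^{(U-U(c))/h}\psi_{c'},\qquad
\mathsf J_{ab}=\langle\bar\psi_a,\bar d_h\psi_b\rangle .
\]
Here $\ind c=\ind c'$ and $\ind b=\ind a+1$. Laplace's method gives
\begin{equation}\label{diag}
\mathsf G_{cc}=p_cq_c(1+O(h)),\qquad \mathsf I_{cc}=p_c(1+O(h)).
\end{equation}
The off-diagonal entries are exponentially small. By Cramer's rule, $\mathsf G$ and $\mathsf I$ have localized inverses, whose diagonal entries are the reciprocals of (\ref{diag}) up to factors $1+O(h)$. By Lemma~\ref{L2}, the $\psi_c$ form a basis of the range of $\Pi$.

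\subsection{The Antiinstanton Matrix Element}

\begin{lemma}\label{L5}
If $\ind b=\ind a+1$, then
\[
\mathsf J_{ab}=h\,p_aq_b\,e^{-(U(b)-U(a))/h}\big(\bar n(a,b)+O(h)\big).
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(h^\infty e^{-(U(b)-U(a))/h})$. By Lemma~\ref{L4} and (\ref{strict}), each integral below may be restricted to an arbitrarily small neighbourhood of the closures of the open instantons from $b$ to $a$. If there are none, then $\mathsf J_{ab}\simeq0$ and we are done.

Let $\zeta$ be a function of $U$ that equals $0$ for $U\le U(a)+\varepsilon$ and $1$ for $U\ge U(a)+2\varepsilon$. We take $\varepsilon$ so small that, below the level $U(a)+3\varepsilon$, the instantons lie in the neighbourhood of $a$ where Lemma~\ref{L4} describes $\bar\psi_a$. There $\bar d_h^*=d_h$, so (\ref{closed}) gives
\[
\langle\bar\psi_a,\bar d_h((1-\zeta)\psi_b)\rangle=\langle\bar d_h^*\bar\psi_a,(1-\zeta)\psi_b\rangle\simeq0 .
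\]
On the support of $\zeta$ we may replace $\psi_b$ by $u_b$. Since $[\bar d_h,\zeta]=-h\iota_{\nabla\zeta}$,
\begin{equation}\label{split}
\mathsf J_{ab}\simeq-h\langle d\zeta\wedge u_a,u_b\rangle+\langle\bar\psi_a,\theta_b\zeta\,\bar d_hu_b\rangle .
\end{equation}

\emph{The second term.} The form $\bar d_hu_b=e^{-\varphi/h}\sigma$ need not vanish once the tube has met the support of $\tau$. It does vanish near $b$, and it is closed, because
\[
d_h\bar d_hu_b=Qu_b-\bar d_hd_hu_b=0 .
\]
In the thin tubes outside a neighbourhood of $b$ we have $ds_-\ne0$. Choose a vector field $Z$ there with $ds_-(Z)=1$. Then $[hd+ds_-\wedge,\iota_Z]=1+h\cL_Z$. This operator is invertible on formal series and commutes with $hd+ds_-\wedge$. Hence
\[
\bar d_hu_b=d_hv,\qquad v=e^{-\varphi/h}\iota_Z(1+h\cL_Z)^{-1}\sigma ,
\]
and $v$ vanishes near $b$. By (\ref{conj}), the leading amplitude of $v$ is $\iota_Z\iota_{\nabla s_+}\alpha_0$, which vanishes on the instantons. Now
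\[
\langle\bar\psi_a,\theta_b\zeta\,d_hv\rangle\simeq\langle\bar\psi_a,d_h\Pi(\theta_b\zeta v)\rangle-h\langle u_a,d\zeta\wedge v\rangle .
\]
Expand $\Pi(\theta_b\zeta v)$ in the states $\psi_c$ with $\ind c=\ind a-1$. As $\mathsf G^{-1}$ is localized, the coefficients are $O(h^{-N}e^{-\rho(b,c)/h})$. Also $\langle\bar\psi_a,d_h\psi_c\rangle=O(h^{-N}e^{-\rho(c,a)/h})$. By (\ref{strict}), the first term on the right is $\simeq0$. Therefore
\begin{equation}\label{bdry}
\mathsf J_{ab}\simeq-h\langle d\zeta\wedge u_a,u_b\rangle-h\langle u_a,d\zeta\wedge v\rangle .
\end{equation}

\emph{Laplace's method.} Apart from the constant $U(b)-U(a)$, the phase in (\ref{bdry}) is a sum of two nonnegative functions. They vanish on $W^s(a)$ and on $W^u(b)$, with nondegenerate normal Hessians. By transversality, the phase has a nondegenerate minimum across each open instanton $\gamma$. The leading amplitude of $v$ vanishes on $\gamma$, so the last term in (\ref{bdry}) affects only the remainder in the lemma.

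In the first term, first put $u_b^0$ in place of $u_b$. On a level set of $U$, choose coordinates $(y',y'')$ centred on $\gamma$, with $W^s(a)$ tangent to $\{y'=0\}$ and $W^u(b)$ tangent to $\{y''=0\}$. The quadratic phase is a function of $y'$ plus a function of $y''$. The leading amplitudes of $u_a$ and $*u_b^0$ are multiples of the volume forms $dy'$ and $dy''$. The Gaussian integral thus factors into the two transversal integrals (\ref{pq}). Since $1-\zeta$ increases by $1$ along $\gamma$, the contribution of $\gamma$ to $-\langle d\zeta\wedge u_a,u_b^0\rangle$ is
\[
n_\gamma\,p_aq_b\,e^{-(U(b)-U(a))/h}(1+O(h)).
\]

Finally, restore $u_b$. The phase is unchanged. The amplitude of $u_a$ is a conormal volume form of $W^s(a)$, and that of $u_b$ is transported by (\ref{amp}) from the tangent volume form of $W^u(b)$. The leading integrand is therefore multiplied by the ratio of determinants that defines $w_\gamma$. Summing over $\gamma$ completes the proof.
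\end{proof}

\section{Key Results}

\subsection{Effective Theory and Ground State}

For an admissible model with $r_k>0$, define the lowest barrier in degree $k$,
\[
S_k=\min\{U(b)-U(a):\ \ind a=k,\ n(b,a)\ne0\},
\]
and the $m_k\times m_k$ matrix
\[
(A_k)_{aa'}=\sum_{b:\ U(b)-U(a')=S_k}\bar n(a,b)\,n(b,a')\,\frac{\kappa_b}{\kappa_{a'}} .
\]
Put $S_k=\infty$ if $r_k=0$, and let $S=\min_{1\le k\le D-2}S_k$.

\begin{theorem}\label{T1}
For an admissible model and small $\Theta$, the map $I$ identifies the low-lying space with the Morse complex. In this identification
\begin{equation}\label{eff}
P=\partial K+K\partial,\qquad K_{ab}=\frac{\kappa_b}{2\pi\kappa_a}\,e^{-(U(b)-U(a))/\Theta}\big(\bar n(a,b)+O(\Theta)\big).
\end{equation}
If $S<\infty$, then
\begin{equation}\label{rate}
\Gamma(\Theta)=\frac{\Gamma_0+o(1)}{2\pi}\,e^{-S/\Theta},
\end{equation}
where $\Gamma_0$ is the largest of $0$ and the numbers $-\re z$, with $z\in\spec A_k$, $1\le k\le D-2$ and $S_k=S$.

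Suppose that a single pair $(a,b)$ attains $S$ and that $n(b,a)\bar n(a,b)<0$. Then the ground state is a single doublet, and its eigenvalue is real and given by (\ref{intro}).
\end{theorem}

\begin{proof}
Since $\mathsf I$ is invertible, $I$ maps $E^k$ isomorphically onto $\mathbb C^{m_k}$. By (\ref{stokes}) it carries $d$ to $\partial$. The spectral projector commutes with $d$, so (\ref{dbar}) gives $P=\partial K+K\partial$, where $K$ is the compression of $\bar d$ to the low-lying space.

In the basis $\psi_c$, the operator $\Pi\bar d_h$ has matrix $\mathsf G^{-1}\mathsf J$. Undoing the conjugation,
\[
K_{ab}=\tfrac12\,e^{-(U(b)-U(a))/h}\big(\mathsf I\,\mathsf G^{-1}\mathsf J\,\mathsf I^{-1}\big)_{ab}.
\]
All four factors are localized. By (\ref{strict}), any term that passes through a critical point other than $a,b$ is exponentially smaller than the remainder in (\ref{eff}). By (\ref{diag}) and Lemma~\ref{L5}, the remaining term is
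\[
\frac h2\,\frac{p_aq_b}{q_ap_b}\,e^{-2(U(b)-U(a))/h}\big(\bar n(a,b)+O(h)\big).
\]
Inserting (\ref{pq}) and $h=2\Theta$ proves (\ref{eff}).

The operator $P$ acts as zero on cohomology. On $E^k/\ker\partial$, which is isomorphic to $\partial E^k$, it acts as $K\partial$. So the nonzero low-lying eigenvalues are those of the matrices $K\partial$ on $\mathbb C^{m_k}$, and each occurs in the two degrees $k$ and $k+1$. Conjugation by the diagonal matrix with entries $\kappa_ce^{-U(c)/\Theta}$ turns $K\partial$ into the matrix with entries
\[
\frac1{2\pi}\sum_b\big(\bar n(a,b)+O(\Theta)\big)\,n(b,a')\,\frac{\kappa_b}{\kappa_{a'}}\,e^{-(U(b)-U(a'))/\Theta}.
\]
This matrix equals $(2\pi)^{-1}e^{-S_k/\Theta}(A_k+O(\Theta))$. The values $k=0$ and $k=D-1$ give no unstable eigenvalue, by Section~\ref{sec:seo}. The rest of the spectrum has $\re z>\mu/2$. Continuity of eigenvalues now gives (\ref{rate}).

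If a single pair attains $S$, then $A_k$ has one nonzero column. Its only nonzero eigenvalue is $n(b,a)\bar n(a,b)\kappa_b/\kappa_a$, which is simple. A real perturbation of size $O(\Theta)$ keeps this eigenvalue real and moves it by $O(\Theta)$.
\end{proof}

\subsection{Criterion for the Instantonic Phase}

\begin{theorem}\label{T2}
For a Morse--Smale gradient $f$, the following are equivalent.
\begin{enumerate}
\item[(i)] $r_k>0$ for some $k$ with $1\le k\le D-2$.
\item[(ii)] Some elliptic noise breaks TS along a sequence $\Theta\to0$.
\item[(iii)] For every metric and potential with $f=-\nabla U$, there is an elliptic noise such that (\ref{sde}) has the Langevin generator $-\nabla U\cdot\nabla+\Theta\nabla^2$ and (\ref{rate}) holds with $\Gamma_0>0$. In particular, TS is broken for all small $\Theta$.
\end{enumerate}
The noise in (iii) can be chosen so that the conclusion also holds for every potential in a $C^\infty$ neighbourhood of $U$.
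\end{theorem}

\begin{proof}
Assume (i) and take $\beta\equiv1$. By Lemma~\ref{L1} and Section~\ref{sec:seo}, there is an admissible noise with the given metric and with $w_\gamma=-1$ in all degrees $1\le k\le D-2$. Its generator is the Langevin one, and $\bar n(a,b)=-n(b,a)$ in these degrees. For a degree with $S_k=S$,
\[
\operatorname{tr}A_k=-\sum_{U(b)-U(a)=S}n(b,a)^2\,\frac{\kappa_b}{\kappa_a}<0 .
\]
Hence $\Gamma_0>0$, which proves (iii).

Under a small change of $U$, the model stays Morse--Smale and admissible, and the instantons and their weights vary continuously. So $n(b,a)\bar n(a,b)$ stays negative whenever $n(b,a)\ne0$ in these degrees, and the trace stays negative. This proves the last assertion. Clearly (iii) implies (ii).

Now suppose that (i) fails. Take any elliptic noise, admissible or not, and let $\Theta$ be small. The operator $P$ is $d$-exact, so the complex of forms is acyclic on any spectral subspace where $P$ is invertible. Thus the low-lying complex has the cohomology of $X$. By Lemma~\ref{L2} and (\ref{ranks}), $d$ has rank $r_k$ on $E^k$.

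An eigenvalue with $\re z<0$ would be low-lying. Its generalized eigenspace would be a nonzero acyclic complex, so $d$ would be nonzero on it in some degree $k$. Since (i) fails, $k=0$ or $k=D-1$. Then $z$ would be an eigenvalue in degree $0$ or $D$, which is impossible. So (ii) fails.
\end{proof}

By (\ref{ranks}), condition (i) can be read off from the numbers of critical points. For $D=3$ it says $m_1-m_0\ge\dim H^1(X;\mathbb R)$. If the integral homology of $X$ has torsion, then (i) holds for \emph{every} Morse--Smale gradient. Indeed, torsion in degree $k$ forces $r_k>0$, and on a closed oriented manifold it occurs only for $1\le k\le D-2$.

As an example, take $X=\mathbb{RP}^3\cong SO(3)$ with the metric of the unit sphere and $U=x_1^2+2x_2^2+3x_3^2$, where $x_0^2+\dots+x_3^2=1$. The saddles $a$ and $b$ lie on the $x_1$ and $x_2$ axes, with Hessian eigenvalues $(-2,2,4)$ and $(-4,-2,2)$. Thus $\kappa_b/\kappa_a=4$. Two instantons of equal sign join them. The middle doublet has eigenvalue
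\[
\frac4\pi\,\big(w_1+w_2+O(\Theta)\big)\,e^{-1/\Theta},
\]
and the noise can give $w_1+w_2$ any real value without changing the transition probabilities.

For gradient drift with $\tau=0$ and $\beta\equiv1$, the spectrum is nonnegative, as stated for Langevin equations in \cite{Ov}. Theorem~\ref{T2} shows that this is a property of that particular coupling to the noise, and not of the Langevin diffusion process.

\subsection{Additive Noise}

TS can also be broken with $\tau=0$, by blocking all instantons except one of the minority sign.

\begin{theorem}\label{T3}
On every closed connected oriented Riemannian manifold with $D\ge3$, there is a Morse--Smale field $f=-\beta\nabla U$ such that, for all small $\Theta$, the operator $H=\cL_f+\Theta\Delta$ has the real ground state eigenvalue
\[
-\frac{\kappa_b}{2\pi\kappa_a}\,e^{-(U(b)-U(a))/\Theta}\big(1+O(\Theta)\big).
\]
Here $a$ and $b$ are critical points of indices $1$ and $2$.
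\end{theorem}

\begin{proof}
We use two standard facts: a cancelling pair of critical points can be created near any regular point \cite{Mil}, and Morse--Smale potentials are dense for a fixed metric \cite[\S8]{SZ}.

Start from a Morse function with distinct critical values. At a regular level, create a cancelling pair $a,b$ of indices $1,2$, with $U(b)-U(a)$ smaller than every other difference of critical values. Perturb $U$ to be Morse--Smale. Then $n(b,a)=\pm1$, so some instanton $\gamma$ has $n_\gamma=n(b,a)$. We reverse the sign of $\gamma$ without changing $n(b,a)$.

Near a short segment of $\gamma$, use coordinates $(t,y)$ in which $\gamma=\{y=0\}$ and the vectors $\partial_{y_j}$ form an orthonormal normal frame along it. Add to $U$ the function
\[
p=\tfrac12\langle y,Z(t)y\rangle\,\theta(y/\varepsilon),
\]
where $Z(t)$ is a compactly supported symmetric matrix and $\theta$ is a cutoff equal to $1$ near the origin. The curve $\gamma$ remains a flow line, and the generator of its normal linearization changes by $-Z(t)$.

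Short pulses of $Z$ approximate any finite product of exponentials of symmetric matrices. Such products exhaust $GL^+(D-1,\mathbb R)$, because symmetric matrices generate its Lie algebra. We can therefore make the block determinant from the proof of Lemma~\ref{L1} negative. This keeps $\gamma$ transverse and reverses $n_\gamma$.

With $Z$ fixed, $dp=O(\varepsilon)$. For small $\varepsilon$, none of the functions $U+sp$, $0\le s\le1$, has new critical points. Along this family, the trace of $W^u(b)$ on a level set just above $a$ changes by an isotopy. Its intersection number $n(b,a)$ with $W^s(a)$ is unchanged. A further small perturbation restores the Morse--Smale condition and preserves $\gamma$ with its new sign.

Take $\beta>1$ in one small ball on each other instanton from $b$ to $a$, and $\beta=1$ elsewhere. Choose the balls away from the critical points and from all remaining instantons. With $\tau=0$ the model is admissible, and $\bar n(a,b)=n_\gamma=-n(b,a)$. The pair $(a,b)$ alone attains $S$, so Theorem~\ref{T1} applies.
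\end{proof}

On the flat three-torus this is (\ref{sde}) with additive noise. On closed two-forms, $-H$ is the magnetic induction operator \cite{OE}, and the unstable two-form is exact. We obtain a steady compressible flow that is a kinematic dynamo for all small diffusivities. Every trajectory of this flow ends at a stagnation point, and its helicity density $f\cdot\operatorname{curl}f$ vanishes identically.

\subsection{Absence of the Butterfly Effect}

\begin{proposition}\label{P}
For a Morse--Smale gradient and any elliptic noise, the top Lyapunov exponent satisfies $\limsup_{\Theta\to0}\lambda_{\max}\le-\mu$.
\end{proposition}

\begin{proof}
Measure tangent vectors in the metric $g_0$, and let $\Lambda(x)$ be the largest eigenvalue of $-\Hess V(x)$. For a solution $v_t$ of the linearized SDE, It\^o's formula shows that $\log|v_t|$ has drift at most $\Lambda(x_t)+C\Theta$. Its martingale part has quadratic variation $O(t)$. By ergodicity,
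\[
\lambda_{\max}\le\int\Lambda\,d\pi_\Theta+C\Theta,
\]
where $\pi_\Theta$ is the stationary measure. As $\Theta\to0$, this measure concentrates on the stable equilibria \cite[Ch.~6, \S4]{FW}. At those points $\Lambda\le-\mu$.
\end{proof}

The models of Theorems~\ref{T2}(iii) and~\ref{T3} therefore have broken TS while all their Lyapunov exponents are negative. In particular, the ground state eigenvalues are not in general given by sums of Lyapunov exponents, as proposed in \cite{Ov}. Their drifts are also structurally stable, and so lie in the interior of the nonchaotic region. For these models the $N$-phase persists to arbitrarily weak noise, away from the border of deterministic chaos. What vanishes as $\Theta\to0$ is the growth rate (\ref{rate}).

\section{Outlook}

Equation (\ref{eff}) is a finite-dimensional instance of the effective theory sought in \cite{Ov}. It retains the $d$-exact form of the evolution operator. Instantons enter through the integer matrix $\partial$, and all dependence on the noise sits in the antiinstanton matrix $K$.

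This theory also allows the oscillating type of instability listed in \cite{Ov}. Suppose that $1\le k\le D-2$ and $r_k\ge2$, that $U$ is constant on the critical points of index $k$ and on those of index $k+1$, and that an instanton joins every such pair. By Lemma~\ref{L1}, $\bar n$ is then an arbitrary real matrix. The other factor of $A_k$ has rank $r_k$. So $A_k$ can be given any $r_k$ nonzero eigenvalues closed under conjugation, including a complex pair in the left half-plane.

The rubber band suggests a reading of the sign, which we offer only as a heuristic. Let $n(b,a)=\pm1$. An antiinstanton drags a piece of $W^u(a)$ across $W^s(b)$, and the drift then returns the result to $a$. Depending on the sign of the crossing, the oriented multiplicity of $W^u(a)$ changes from $1$ to $0$ or from $1$ to $2$. TS is broken when doubling is more frequent. These events involve exceptional points on an extended object, so a typical pair of nearby trajectories need not notice them.

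Several questions remain open. The criterion of Theorem~\ref{T2} covers all elliptic noises, but the asymptotics of Theorem~\ref{T1} are proved only for admissible models. A general drift would require antiinstantons that are not reversed flow lines. Our phase spaces are compact and finite-dimensional, so we make no claim about the Goldstone theorem or $1/f$ noise. Nor do our results conflict with the positive Lyapunov exponents observed at finite noise in the sine-Gordon model of \cite{Ov}. They show that such exponents need an explanation beyond TS breaking.

\section*{Conclusion}

Noise-induced instantons do break topological supersymmetry. For Morse--Smale gradients, the Morse complex decides whether this can happen at arbitrarily weak noise. For admissible models, a signed Eyring--Kramers law gives the ground state eigenvalue. The resulting order can be invisible in the transition probabilities and occurs with negative Lyapunov exponents. It is an exponential growth of noise-averaged oriented flux, and it is distinct from the butterfly effect.

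\end{document}
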